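\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\B{\mathbb{B}}
\def\M{\mathsf{M}}
\def\F{\mathfrak{F}}
\def\bF{\boldsymbol{\mathfrak{F}}}
\def\A{\mathcal{A}}
\def\L{\mathcal{L}}
\def\Rm{\mathrm{Rm}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\Ad{\operatorname{Ad}}
\def\re{\operatorname{Re}}

\begin{document}

\title[Continuous Maximal Regularity and Bounded Curvature]{Continuous Maximal Regularity and Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that elliptic operators on the tensor bundles of a complete Riemannian manifold have continuous maximal regularity in H\"older spaces of all orders if and only if the curvature tensor and all its covariant derivatives are bounded. The injectivity radius plays no role. For operators of order at most $2l$ on a H\"older space of fixed order $s$, it suffices that the curvature be of class $s+2l-2$. This condition is necessary on non-collapsed manifolds. In general it is necessary up to one derivative, and an example shows that this derivative can be lost.
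\end{abstract}

\maketitle

\section{\bf Introduction}

The aim of this paper is to determine the complete Riemannian manifolds on which the continuous maximal regularity theory of Y.~Shao and G.~Simonett \cite{SS} is valid.

Let $E_1$ be densely embedded in $E_0$. We write $\A\in\mathcal H(E_1,E_0)$ if $-\A$, with domain $E_1$, generates a strongly continuous analytic semigroup on $E_0$. Let $0<\gamma\le1$ and $I=[0,T]$. Such an operator has \emph{continuous maximal regularity}, $\A\in\mathcal M_\gamma(E_1,E_0)$, if $u\mapsto(\partial_tu+\A u,u(0))$ is an isomorphism
\[
BU\!C_{1-\gamma}(I,E_1)\cap BU\!C^1_{1-\gamma}(I,E_0)\to BU\!C_{1-\gamma}(I,E_0)\times(E_0,E_1)^0_{\gamma,\infty}.
\]
Here the index $1-\gamma$ refers to the time weight $t^{1-\gamma}$, as in \cite[Section~3]{SS}, and $(\cdot,\cdot)^0_{\gamma,\infty}$ is the continuous interpolation functor.

In little H\"older spaces this property comes from a resolvent estimate. Let $\F\in\{bc,BC\}$, let $s>0$ be a non-integer, and let $\A$ be an $(\mathcal E,\vartheta;2l)$-elliptic operator on a tensor bundle $V$. The main theorem of \cite{SS}, Theorem~3.2, provides constants $\omega,\mathcal N>0$ such that
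\begin{equation}\label{res}
\begin{gathered}
\lambda+\A:\F^{s+2l}(\M,V)\to\F^s(\M,V)\ \text{ is bijective, and}\\
|\lambda|\,\|u\|_s+\|u\|_{s+2l}\le\mathcal N\|(\lambda+\A)u\|_s,\qquad\lambda\in\omega+\Sigma_\vartheta .
\end{gathered}
\end{equation}
It assumes that the coefficients lie in $bc^s$ and that $\M$ is uniformly regular in the sense of H.~Amann \cite{Ama13}. Uniform regularity is now known to be the same as bounded geometry: the injectivity radius is positive and every $\nabla^j\Rm$ is bounded, where $\Rm$ is the curvature tensor. See \cite{DSS} and \cite[Section~1]{Ama17}.

Later work extended the theory in several directions. Amann \cite{Ama17} treated time-dependent coefficients and Sobolev--Slobodeckii spaces on the same manifolds. Shao \cite{Shao} considered weighted spaces on manifolds conformal to them. The closest result to ours is due to E.~Bahuaud, C.~Guenther, J.~Isenberg and R.~Mazzeo \cite{BGIM}. They prove sectoriality when the injectivity radius is positive and the metric is bounded, in normal coordinates, in a H\"older norm of order greater than $s+2l$. On hyperbolic $3$-manifolds with cusps, R.~Jiang and F.~Vargas Pallete \cite{JV} obtained a generation theorem for the linearized Ricci--DeTurck operator in weighted spaces. For related $L_p$ estimates we refer to \cite{HW,Pig}, and for semigroup characterizations of Einstein and Ricci parallel metrics to \cite{Wang}. We know of no earlier result deriving curvature bounds from \eqref{res}.

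We say that $\M$ has \emph{property} $\mathsf R(\F,s,l)$ if, for $1\le j\le l$, every $(\mathcal E,\vartheta;2j)$-elliptic operator with coefficients in $\F^s$, on every tensor bundle, satisfies \eqref{res} with $j$ in place of $l$. For an arbitrary complete manifold we prove
\begin{equation}\label{summary}
\Rm\in\F^{s+2l-2}\quad\Longrightarrow\quad\mathsf R(\F,s,l)\quad\Longrightarrow\quad\Rm\in BC^{s+2l-3},
\end{equation}
the second implication for $s+2l>3$. This has the following consequences and complements.
\begin{itemize}
\item The theorem of Shao and Simonett holds for all $s$ and $l$ \emph{if and only if} every $\nabla^j\Rm$ is bounded. In particular, it holds on all complete locally symmetric spaces, with or without cusps.
\item If $\M$ is non-collapsed, for instance if its injectivity radius is positive, then $\mathsf R(\F,s,l)$ is \emph{equivalent} to $\Rm\in\F^{s+2l-2}$, for each $\F$, $s$ and $l$.
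\item This equivalence is false for collapsed manifolds, and neither exponent in \eqref{summary} can be improved. So at a fixed order no H\"older condition on $\Rm$ is both necessary and sufficient. We do not give an exact criterion in that case.
\end{itemize}

In Section~2 we replace the uniformly regular atlas by charts which are only local diffeomorphisms. Working on such local covers is classical \cite{CGT,Fuk,TY}. Averaging over their sheets gives a version of Amann's retraction--coretraction system whose bounds do not depend on the number of sheets. With this system, the localization scheme of \cite{SS} proves the first implication in \eqref{summary}. This is done in Section~3.

The converse rests on the Ricci identity, which allows one to write $u\mapsto\Rm\cdot u$ as a second order operator with parallel coefficients and zero symbol. The difficulty is that a collapsed manifold may carry very few tensor fields of bounded H\"older norm. In Section~4 we construct enough of them to recover $\Rm$. Section~5 contains the converse theorem, the characterizations and the example. Two auxiliary lemmas are proved in the Appendix.

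{\bf Assumptions on manifolds:}
Throughout, $(\M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $m$ without boundary. It is called \emph{non-collapsed} if
\[
\inf\{\rho^{-m}\vol B(p,\rho):p\in\M,\ 0<\rho\le1\}>0 .
\]
A positive injectivity radius implies this, without any curvature assumption \cite{Cro}.

{\bf Notations:}
We fix $l\in\N$ and a non-integer $s>0$, and put
\[
r:=s+2l .
\]
Tensor bundles are complexified, and indices are raised and lowered with $g$. The number of indices is the \emph{valence}. We write $\Delta=\tr\nabla^2$, and a dot denotes a contraction or the natural action of a skew endomorphism on tensors. The Euclidean metric is $g_m$, and $\B_a\subset\R^m$ is the open ball of radius $a$ about $0$.

For $0\le\vartheta<\pi$ let $\Sigma_\vartheta:=\{|\arg z|\le\vartheta\}\cup\{0\}$. As in \cite{SS}, an operator $\A=\sum_{j\le2l}a^j\cdot\nabla^j$ is \emph{$(\mathcal E,\vartheta;2l)$-elliptic} if
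\[
(1+|\lambda|)\,\big\|\big(\lambda+a^{2l}\cdot(-i\xi)^{\otimes2l}\big)^{-1}\big\|\le\mathcal E,\qquad\lambda\in\Sigma_\vartheta,\ \xi\in T^*\M,\ |\xi|=1 .
\]
It is \emph{normally elliptic} if this holds with $\vartheta=\pi/2$. The $a^j$ are its coefficients.

\section{\bf Function Spaces on Complete Riemannian Manifolds}

\subsection{\bf H\"older and Little H\"older Spaces}
For $0<\beta<1$ and $0<\delta\le\infty$ put
\[
[u]_\beta^\delta:=\sup_c\frac{|u(c(1))-P_cu(c(0))|}{\ell(c)^\beta}.
\]
The supremum is over all piecewise smooth curves of length $0<\ell(c)\le\delta$, and $P_c$ is parallel transport. Closed curves are allowed, which matters on collapsed manifolds. For $k\in\N_0$ let $[u]_k:=\sup|\nabla^ku|$ and $[u]_{k+\beta}:=[\nabla^ku]^\infty_\beta$. For $q=k$ or $q=k+\beta$ set
\[
\|u\|_q:=[u]_0+\dots+[u]_k+[u]_q .
\]
The space $BC^q(\M,V)$ consists of the $C^k$ sections with $\|u\|_q<\infty$. Its closed subspace $bc^{k+\beta}(\M,V)$ is defined by $[\nabla^ku]^\delta_\beta\to0$ as $\delta\to0$. We write $\|\cdot\|_{q,U}$ if only points and curves in $U$ are used. These spaces are stable under products, contractions and composition with smooth functions. Moreover $BC^{q'}\subset bc^q$ for $q'>q$.

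On every complete manifold,
\begin{equation}\label{interp}
[u]_q\le C[u]_0^{1-q/q'}[u]_{q'}^{q/q'},\qquad0<q<q',
\end{equation}
with $C$ independent of the metric. Indeed, the case $q=1<q'\le2$ is Taylor's formula along geodesics, and the case $q'\le1$ is immediate from the definitions. The general case follows by applying these two to the tensors $\nabla^ju$.

We shall often use the following comparison. Suppose that a metric $h\sim g_m$ on a Euclidean ball is bounded in $BC^{q'}$, $q'>1$. Then its Christoffel symbols are bounded in $BC^{q'-1}$, and $P_c=\id+O(\ell(c))$ for short curves. Hence the norms $\|\cdot\|_q$ of $h$ and $g_m$ are equivalent for $q\le q'$. The little H\"older conditions agree as well, provided $h\in bc^{q'}$ when $q=q'$. By \cite[Theorem~2.1]{SS}, our spaces are therefore those of \cite{SS} when $\M$ is uniformly regular.

\subsection{\bf Charts with Several Sheets}

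\begin{lem}\label{charts}
There are $c,C>0$, depending only on $m$, with the following property. If $|\Rm|\le\rho^{-2}$ on $B(p,\rho)$, then there is a smooth local diffeomorphism $\phi:\B_{c\rho}\to B(p,\rho)$ with $\phi(0)=p$ such that the coordinate functions are harmonic for $h:=\phi^*g$, and
\[
h(0)=g_m,\qquad\tfrac12g_m\le h\le2g_m,\qquad\rho[h]_1+\rho^{3/2}[h]_{3/2}\le C .
\]
The seminorms here are the Euclidean ones.
\end{lem}
\begin{proof}
By Rauch's theorem, $\exp_p$ is a local diffeomorphism on a ball of radius comparable to $\rho$. For $\exp_p^*g$ this is a geodesic ball which does not meet the cut locus of its center. On such a ball, the theorem of Jost and Karcher \cite{JK} gives harmonic coordinates with the stated bounds.
\end{proof}

\begin{lem}\label{harm}
Consider a family of metrics $h$ on $\B_\delta$ with harmonic coordinates, with $\frac12g_m\le h\le2g_m$, and bounded in $BC^{3/2}$. Let $q>0$ be a non-integer. If the intrinsic norms $\|\Rm\|_q$ are bounded, then the family is bounded in $BC^{q+2}(\B_{\delta/2})$. If the little H\"older condition holds uniformly for $\Rm$, then it holds uniformly for $h$.
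\end{lem}
\begin{proof}
We have $h^{ab}\partial_a\partial_bh=-2\,\mathrm{Ric}+Q(h,\partial h)$. A bound for $h$ in $BC^{q'}$ bounds the right side in $BC^{\min(q'-1,q)}$. The interior Schauder estimate then bounds $h$ in $BC^{\min(q'+1,q+2)}$ on a smaller ball, and we iterate. The little H\"older condition is equivalent to norm continuity of translations. The last assertion thus follows from the Schauder estimate for $h(\cdot+y)-h$.
\end{proof}

Let $\phi:\B_R\to\M$ be a local diffeomorphism with $\frac12g_m\le\phi^*g\le2g_m$. A \emph{deck map} is a smooth map $\sigma$ from a ball in $\B_R$ into $\B_R$ with $\phi\circ\sigma=\phi$. It is a local isometry of $\phi^*g$, and it is determined by its value at one point. Let $n(p',a)$ be the number of points of $\phi^{-1}(p')$ in $\B_a$.

\begin{lem}\label{lift}
{\rm(a)} If $d(p',p'')<\delta$ and $a+2\delta<R$, then $n(p',a)\le n(p'',a+2\delta)$.

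{\rm(b)} If $\phi(x)=\phi(y)$, $|x|+4a<R$ and $|y|+2a<R$, then there is a deck map $\sigma:x+\B_a\to y+\B_{2a}$ with $\sigma(x)=y$. It is injective and $2$-Lipschitz.

{\rm(c)} Let $R=1$, $p=\phi(0)$ and $N:=n(p,\frac1{40})$. Then $n(p',\frac1{20})\ge N$ for $p'\in B(p,\frac1{80})$, and $n(p',\frac1{10})\le C(m)N$ for all $p'\in\M$.
\end{lem}
\begin{proof}
Curves lift uniquely through $\phi$ as long as the lift stays in $\B_R$, and lifting multiplies length by at most $\sqrt2$. For (a), lift a minimal geodesic from $p'$ to $p''$ at each preimage of $p'$. For (b), lift at $y$ the images of the segments issuing from $x$. The same construction with $x$ and $y$ interchanged gives a left inverse.

The lower bound in (c) follows from (a). So does $n(p',\frac1{10})\le n(p,\frac25)$. Cover $\B_{2/5}$ by $C(m)$ sets of diameter less than $\frac1{80}$. If one of them contains a preimage $x$ of $p$, then the deck map with $x\mapsto0$ sends all preimages of $p$ in that set injectively into $\B_{1/40}$. Hence $n(p,\frac25)\le C(m)N$.
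\end{proof}

\subsection{\bf Retractions}
In this subsection we assume $\Rm\in\F^{r-2}$. After multiplying $g$ by a constant, Lemmas~\ref{charts} and \ref{harm} give a chart $\B_1\to\M$ centered at any given point, in which the metric is bounded in $\F^r$ uniformly with respect to that point.

Choose a maximal $\frac1{80}$-separated set $(p_\kappa)$, with charts $\phi_\kappa$ and numbers $N_\kappa$ as in Lemma~\ref{lift}(c). By the Bishop--Gromov inequality, the sets $\phi_\kappa(\B_1)$ have bounded overlap. Let $E$ be the model fiber of $V$, and put $\bF^q:=\F^q(\R^m,l_\infty(E))$ for non-integer $q$. This is the space of families $(v_\kappa)$ which are bounded in $BC^q(\R^m,E)$ and, if $\F=bc$, satisfy the little H\"older condition uniformly \cite[Section~2.2]{SS}.

Fix $\pi\in\mathcal D(\B_{1/10},[0,1])$ with $\pi=1$ on $\B_{1/20}$. For a tensor field $w$ with compact support in a chart $\phi$, let $\phi_*w$ be the sum of its push-forwards from all sheets. For families supported in $\operatorname{supp}\pi$ put $\mathcal Sw:=\sum_\kappa N_\kappa^{-1}\phi_{\kappa*}w_\kappa$. Define
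\[
W:=\mathcal S(\pi^2),\qquad\mathcal Rv:=W^{-1}\mathcal S(\pi v),\qquad\mathcal R^cu:=(\pi\phi_\kappa^*u)_\kappa .
\]

\begin{theorem}\label{retr}
For non-integer $q\in(0,r]$, the map $\mathcal R$ is a retraction from $\bF^q$ onto $\F^q(\M,V)$, with coretraction $\mathcal R^c$. Moreover, $\mathcal S$ is bounded between these spaces, and $W^{-1}\in\F^r(\M)$. The bounds depend only on $m$, $r$, $q$, the valence and $\|\Rm\|_{r-2}$.
\end{theorem}
\begin{proof}
The comparison of norms in Section~2.1 shows that $\mathcal R^c$ is bounded. The map $\phi_{\kappa*}$ commutes with $\nabla$. By Lemma~\ref{lift}(c), it involves at most $CN_\kappa$ nonzero terms at each point. The increment of $\nabla^j\phi_{\kappa*}w_\kappa$ along a curve of length at most $\frac1{10}$ is the sum of the increments of $\nabla^jw_\kappa$ along those lifts which begin or end in $\B_{1/10}$. There are at most $2CN_\kappa$ such lifts. Together with the bounded overlap, this proves the claim about $\mathcal S$, for both choices of $\F$.

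The balls $B(p_\kappa,\frac1{80})$ cover $\M$, so Lemma~\ref{lift}(c) also gives $W\ge1$. Thus $W^{-1}\in\F^r(\M)$. Finally, $\mathcal S(\pi\mathcal R^cu)=Wu$.
\end{proof}

Interpolation and density pass from $\R^m$ to $\M$ through a retraction \cite[Proposition~I.2.3.2]{Ama95}. We obtain:

\begin{cor}\label{corint}
Suppose $\Rm\in bc^{r-2}$. Let $0<q_0<q<q_1\le r$ be non-integers with $q=(1-\theta)q_0+\theta q_1$. Then $bc^{q_1}(\M,V)$ is dense in $bc^{q_0}(\M,V)$, and
\[
(bc^{q_0}(\M,V),bc^{q_1}(\M,V))^0_{\theta,\infty}=bc^q(\M,V)
\]
with equivalent norms.
\end{cor}

\section{\bf Analytic Semigroups and Continuous Maximal Regularity}

We begin with the Euclidean case.

\begin{prop}\label{eucl}
Let $X$ be a Banach space. Let $\A=\sum_{|\alpha|\le2l}a_\alpha\partial^\alpha$ be $(\mathcal E,\vartheta;2l)$-elliptic on $\R^m$, with $a_\alpha\in\F^s(\R^m,\L(X))$ and $\|a_\alpha\|_s\le\mathcal K$. Then \eqref{res} holds in $\F^s(\R^m,X)$, with constants depending only on $m,s,l,\vartheta,\mathcal E,\mathcal K$.
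\end{prop}
\begin{proof}
For coefficients in $bc^s$ and either $\F$, this is Amann's theorem \cite[Theorem~4.2, Remark~4.6]{Ama01}; see also \cite[Proposition~3.1]{SS}. If the coefficients are only in $BC^s$, mollify them at scale $\varepsilon$. For small $\varepsilon$, the resulting operators $\A_\varepsilon$ satisfy the hypotheses of that theorem with constants $2\mathcal E$ and $\mathcal K$. By the product rule,
\[
\|(\A-\A_\varepsilon)u\|_s\le C\varepsilon^{\min(s,1)}\|u\|_r+C\|u\|_{\lfloor r\rfloor}.
\]
By interpolation, $(\A-\A_\varepsilon)(\lambda+\A_\varepsilon)^{-1}$ has norm at most $\frac12$ if $\varepsilon$ is small and $|\lambda|$ is large. A Neumann series completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $\F\in\{bc,BC\}$, and let $(\M,g)$ be complete with $\Rm\in\F^{s+2l-2}$. Then every $(\mathcal E,\vartheta;2l)$-elliptic operator $\A$ on a tensor bundle $V$ with coefficients in $\F^s$ satisfies \eqref{res}. The constants depend only on $m,s,l,\vartheta,\mathcal E$, the valence of $V$, and bounds for $\|a^j\|_s$ and $\|\Rm\|_{s+2l-2}$. In particular, $\M$ has property $\mathsf R(\F,s,l)$.
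\end{theorem}
\begin{proof}
(i) Let $\A_\kappa$ be the pull-back of $\A$ by $\phi_\kappa$. Its coefficients involve the $a^j$ and at most $2l$ derivatives of the metric. They are therefore bounded in $\F^s(\B_1)$ uniformly in $\kappa$, and the $\A_\kappa$ are uniformly elliptic. Compose the coefficients with $x\mapsto\zeta(x)x$, where $\zeta\in\mathcal D(\B_1,[0,1])$ equals $1$ on $\B_{1/2}$. The resulting operators form a single operator $\bar\A$ on $\R^m$, to which Proposition~\ref{eucl} applies with $X=l_\infty(E)$. By interpolation,
\begin{equation}\label{low}
\|(\lambda+\bar\A)^{-1}\|_{\L(\bF^s,\bF^{r-1})}\le C|\lambda|^{-1/2l}.
\end{equation}

(ii) Since $\A\phi_{\kappa*}=\phi_{\kappa*}\A_\kappa$, we have
\[
\mathcal R^c\A=\bar\A\mathcal R^c+\mathcal B,\qquad\A\mathcal R=\mathcal R\bar\A+\mathcal C,
\]
where
\[
\mathcal Bu=([\pi,\A_\kappa]\phi_\kappa^*u)_\kappa,\qquad\mathcal Cv=[\A,W^{-1}]\mathcal S(\pi v)+W^{-1}\mathcal S\big(([\A_\kappa,\pi]v_\kappa)_\kappa\big).
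\]
The commutators have order $2l-1$ and coefficients in $\F^s$. By Theorem~\ref{retr}, the maps $\mathcal B:\F^{r-1}(\M,V)\to\bF^s$ and $\mathcal C:\bF^{r-1}\to\F^s(\M,V)$ are bounded.

(iii) The first identity and $u=\mathcal R\mathcal R^cu$ give
\[
|\lambda|\,\|u\|_s+\|u\|_r\le C\|(\lambda+\A)u\|_s+C\|u\|_{r-1}.
\]
By \eqref{interp}, the last term can be absorbed if $\omega$ is large. The second identity gives
\[
(\lambda+\A)\mathcal R(\lambda+\bar\A)^{-1}\mathcal R^c=\id+\mathcal C(\lambda+\bar\A)^{-1}\mathcal R^c .
\]
By \eqref{low}, the right side is invertible on $\F^s(\M,V)$ if $\omega$ is large. Hence $\lambda+\A$ is onto.
\end{proof}

The passage to maximal regularity is the same as in \cite{SS}. It uses the theorem of Da~Prato, Grisvard and Angenent \cite{DG}, \cite[Theorem~2.14]{Ang}, which reads as follows. Let $\A\in\mathcal H(F_1,F_0)$, $0<\theta<1$ and $F_\theta=(F_0,F_1)^0_{\theta,\infty}$. Then the realization of $\A$ in $F_\theta$, with domain $\{u\in F_1:\A u\in F_\theta\}$, belongs to $\mathcal M_\gamma$ for every $\gamma\in(0,1]$.

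\begin{theorem}\label{mr}
Let $(\M,g)$ be complete with $\Rm\in bc^{s+2l-2}$. If $\A$ is normally elliptic of order $2l$ with coefficients in $bc^s$, then
\[
\A\in\mathcal M_\gamma(bc^{s+2l}(\M,V),bc^s(\M,V)),\qquad0<\gamma\le1 .
\]
\end{theorem}
\begin{proof}
Choose a non-integer $\alpha$ with $\max(0,s-2l)<\alpha<s$, and put $F_j:=bc^{\alpha+2lj}(\M,V)$. Theorem~\ref{main} and Corollary~\ref{corint} show that $\A\in\mathcal H(F_1,F_0)$, and that $F_\theta=bc^s$ for $\theta=(s-\alpha)/2l$. For large $\lambda$, the map $\lambda+\A$ is injective on $F_1$ and sends $bc^{s+2l}$ onto $bc^s$. So the realization has domain $bc^{s+2l}$.
\end{proof}

\section{\bf Rescaled Metrics and Test Fields}

For a tensor bundle $V$, define $\mathsf B:V\to T^*\M\otimes T^*\M\otimes V$ by
\[
(\mathsf Bu)(X,Y):=\nabla^2_{X,Y}u-\nabla^2_{Y,X}u=\Rm(X,Y)\cdot u .
\]
Thus $\mathsf B$ is a bundle map, and it is also of the form $a\cdot\nabla^2$ with $a$ parallel. In particular,
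\begin{equation}\label{Bbound}
\mathsf B\in\L(\F^r,\F^{r-2}),
\end{equation}
with a norm independent of the metric. The formal adjoint $\mathsf B^*$ is of the same form, and it coincides with the pointwise adjoint. On $T^*\M\otimes T^*\M\otimes V$ put
\[
\mathsf Qw:=\mathsf B(\tr w)+g\otimes\mathsf B^*w,
\]
where $\tr$ acts on the first two indices. This is a self-adjoint bundle map with $|\mathsf Q|\le C|\Rm|$. Written as $a\cdot\nabla^2$, it has parallel coefficients and zero symbol. Consequently $-\Delta+\mu\mathsf Q$ is normally elliptic with parallel coefficients for every $\mu\in\R$.

In this section we make the following hypothesis, which is a special case of $\mathsf R(\F,s,l)$.

\begin{itemize}
\item[(H)] For every $V$ and every $\mu>0$, each of the operators $-\Delta$, $(-\Delta)^l$ and $-\Delta+\mu\mathsf Q$ satisfies \eqref{res} on $\F^s$ with $\vartheta=\pi/2$ and with its own order in place of $2l$. The constants may depend on $V$ and $\mu$.
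\end{itemize}

\subsection{\bf Rescaling and Smoothing}
We identify the tensors of $g$ and of $\rho^{-2}g$ by means of orthonormal frames. Passing to $\rho^{-2}g$ then multiplies $[\cdot]_q$ by $\rho^q$, and multiplies an operator of order $2j$ in (H) by $\rho^{2j}$.

\begin{lem}\label{scale}
Let $\A$ be one of the operators in {\rm(H)}, of order $2j$. There are $\rho_0,C>0$ such that for $\rho\le\rho_0$ and $\re\lambda\ge\frac12$, in the metric $\rho^{-2}g$, the map $\lambda+\A:\F^{s+2j}\to\F^s$ is bijective and
\[
|\lambda|\,\|u\|_s+\|u\|_{s+2j}\le C\|(\lambda+\A)u\|_s .
\]
\end{lem}
\begin{proof}
Let $\rho\le1$ and $\rho^{-2j}\ge2\omega$, and put $f=(\lambda+\A)u$. In the new metric, \eqref{res} gives bijectivity and $|\lambda|[u]_s+[u]_{s+2j}\le C\|f\|_s$. The equation and \eqref{interp} give
\[
|\lambda|[u]_0\le[f]_0+C[u]_{2j}\le[f]_0+\tfrac14[u]_0+C[u]_{s+2j}.
\]
This bounds $|\lambda|[u]_0$. The remaining seminorms are bounded by \eqref{interp}.
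\end{proof}

By \cite[Propositions~2.1.1, 2.1.11]{Lun}, $-\A$ therefore generates an analytic semigroup on $\F^s$, not necessarily strongly continuous, with
\begin{equation}\label{growth}
\|e^{-t\A}\|_{\L(\F^s)}\le Ce^{t/2}\quad(t>0),\qquad\|e^{-t\A}\|_{\L(\F^s,\F^{s+2j})}\le C/t\quad(0<t\le1),
\end{equation}
uniformly for $\rho\le\rho_0$. Also $\lambda(\lambda+\A)^{-1}f-f=-\A(\lambda+\A)^{-1}f$, so \eqref{interp} yields
\begin{equation}\label{approx}
[\lambda(\lambda+\A)^{-1}f-f]_0\le C\lambda^{-s/(s+2j)}\|f\|_s,\qquad\lambda\ge1 .
\end{equation}
Let $T(t)$ be the semigroup generated by $\Delta$. The second half of the next proof is a standard extrapolation argument, cf.\ \cite{Cou}.

\begin{lem}\label{smooth}
In the metrics $\rho^{-2}g$, $\rho\le\rho_0$, every $f\in\mathcal D(\M,V)$ satisfies $[T(t)f]_0\le[f]_0$ and
\[
\|T(t)f\|_q\le Ct^{-q/2}[f]_0,\qquad0<t\le1,\quad0\le q\le s+2 .
\]
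\end{lem}
\begin{proof}
Let $0\ne u\in BC^{s+2}$. Choose $p$ with $|u(p)|\ge[u]_0-\varepsilon>0$, and put $e=u(p)/|u(p)|$. Extend $e$ by parallel transport along a geodesic through $p$. Along it, $\re\langle u,e\rangle$ exceeds its value at $p$ by at most $\varepsilon$. Taylor's formula with step $\delta\le1$ gives
\[
\re\langle\Delta u,e\rangle(p)\le2m\varepsilon\delta^{-2}+C\delta^{\min(s,1)}\|u\|_{s+2}.
\]
Letting first $\varepsilon$ and then $\delta$ tend to $0$, we get $\lambda[u]_0\le[(\lambda-\Delta)u]_0$ for $\lambda>0$. Since $f$ is in the domain, $T(t)f=\lim_n(1-t\Delta/n)^{-n}f$. Hence $[T(t)f]_0\le[f]_0$.

By \eqref{growth}, $Y:=\sup_{t\le1}t^{(s+2)/2}\|T(t)f\|_{s+2}$ is finite. By \eqref{growth} and \eqref{interp},
\[
Y\le C\sup_{t\le1}t^{s/2}\|T(t/2)f\|_s\le CY^{s/(s+2)}[f]_0^{2/(s+2)}.
\]
Thus $Y\le C[f]_0$, and \eqref{interp} gives the other values of $q$.
\end{proof}

\subsection{\bf Flat Limits}
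Let $g_i=\rho_i^{-2}g$ and $p_i\in\M$ be such that
\begin{equation}\label{flat}
\rho_i\le1/i,\qquad|\Rm|\le1/i\ \text{ on }B(p_i,i)\ \text{ in the metric }g_i .
\end{equation}
Lemma~\ref{charts} gives harmonic charts $\phi_i:\B_{5R_i}\to\M$ with $R_i\to\infty$, such that $h_i:=\phi_i^*g_i\to g_m$ in $C^{3/2}_{loc}$. Let $\Gamma_i$ be the finite set of deck maps $\sigma$ defined on $\B_{R_i}$ with $|\sigma(0)|\le R_i$. By Lemma~\ref{lift}(b), any deck map sending a point of a fixed ball into that ball agrees, for large $i$, with an element of $\Gamma_i$.

The components of a deck map are $h_i$-harmonic. So every sequence $\sigma_i\in\Gamma_i$ with $\sigma_i(0)$ bounded subconverges in $C^1_{loc}$ to a Euclidean motion. Pass to a subsequence along which the sets of $1$-jets at $0$ converge in the local Hausdorff sense. The limits then form a closed subgroup $G$ of the Euclidean group. Put $K:=G\cap O(m)$, and let $\mathfrak k\subset\mathfrak g$ be the Lie algebras.

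The first part of the next lemma is a special case of the nilpotency theorem of K.~Fukaya \cite[Section~3]{Fuk}. We give a direct proof by a commutator argument of Bieberbach type.

\begin{lem}\label{nil}
We have $[\mathfrak k,\mathfrak g]=0$. If $\M$ is non-collapsed, then $G$ is finite.
\end{lem}
\begin{proof}
(i) Let $\mathfrak e\supset\mathfrak g$ be the space of Euclidean Killing fields, with the norm of $L_2(\B_1)$. For $b\in\Gamma_i$ put $\nu(b):=\|b-\id\|_{L_2(\B_1)}$. Suppose that $b_i\in\Gamma_i$ and $0<\nu_i:=\nu(b_i)\to0$. We claim that $(b_i-\id)/\nu_i$ subconverges in $C^1_{loc}$ to a unit vector $Y\in\mathfrak e$.

Since $b_i-\id$ is harmonic, $|b_i(0)|+|db_i(0)-\id|\le C\nu_i$. The map $b_i$ sends geodesics to geodesics, and the curvature is bounded. The Jacobi equation therefore gives $|b_i-\id|\le C_R\nu_i$ on each $\B_R$. Interior estimates now give a convergent subsequence. Dividing $b_i^*h_i-h_i=0$ by $\nu_i$ and using $\partial h_i\to0$, we see that the limit is a Killing field.

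(ii) Suppose $[\mathfrak k,\mathfrak g]\ne0$. Then there is $a\in K$ such that $D:=\Ad(a)-\id$ has norm at most $\frac12$ on $\mathfrak e$ and does not vanish on $\mathfrak g$. As $\Ad(a)$ is orthogonal, $\ker D=(D\mathfrak e)^\perp$ in $\mathfrak e$. Consider
\[
\mathcal C_i:=\{b\in\Gamma_i\setminus\{\id\}:\operatorname{dist}_{L_2(\B_1)}(b-\id,D\mathfrak e)\le\tfrac12\nu(b)\}.
\]
Take $0\ne X\in D\mathfrak g\subset\mathfrak g$. For each small $t>0$, the approximations of $\exp(tX)$ belong to $\mathcal C_i$ for large $i$. Hence, if $b_i$ minimizes $\nu$ on $\mathcal C_i$, then $\nu_i=\nu(b_i)\to0$. Let $Y$ be as in (i). Its distance from $D\mathfrak e$ is at most $\frac12$, so $DY\ne0$.

Choose $a_i\in\Gamma_i$ with $a_i\to a$. Then $c_i:=a_ib_ia_i^{-1}b_i^{-1}$ defines an element of $\Gamma_i$, and
\[
c_i=\id+\nu_iDY+o(\nu_i)
\]
locally uniformly. For large $i$ we get $c_i\in\mathcal C_i$ and $\nu(c_i)<\nu_i$, a contradiction.

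(iii) Let $\M$ be non-collapsed and fix $R$. For large $i$, Lemma~\ref{lift}(a) gives
\[
n(p_i,R)\vol_{g_i}B(p_i,R)\le\vol_{h_i}\B_{3R}\le CR^m .
\]
So $n(p_i,R)$ is bounded by a constant independent of $R$. The same constant bounds the order of $G$.
\end{proof}

\subsection{\bf A Local Curvature Estimate}
From now on we distinguish two cases:
\begin{equation}\label{k}
k:=0\ \text{ if $\M$ is non-collapsed};\qquad\text{otherwise }k:=1,\text{ and we assume }r>3 .
\end{equation}

\begin{prop}\label{local}
Assume {\rm(H)} and \eqref{k}. There is $n\in\N$ with the following property. Suppose that $\rho\le1/n$ and that $|\Rm|\le1/n$ on $B(p,n)$ in the metric $\rho^{-2}g$. Then, in this metric:
\begin{itemize}
\item[(a)] $\|\Rm\|_{r-2-k,B(p,1/n)}\le n$.
\item[(b)] There is a tensor field $u\in\F^r$ of valence at most $n$ with $\|u\|_r\le n$ and $|\Rm(p)|\le n\|\mathsf Bu\|_{k,B(p,1)}$.
\end{itemize}
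\end{prop}
\begin{proof}
Otherwise there is a sequence as in \eqref{flat} whose $i$-th member violates (a) or (b) with $n=i$. The conclusions become weaker as $n$ grows. It is therefore enough to prove them along a subsequence with one fixed $n$.

Let $G$ be the limit group. By Lemma~\ref{nil}, we may apply Lemma~\ref{div} of the Appendix. It provides a finite tuple $F$ of smooth $G$-invariant tensor fields near $G\cdot0$. Fix a small $\delta>0$ such that $F$ is defined on $\B_{5\delta}$. We treat the members of tuples separately.

(i) \emph{Approximation by bounded fields.} Take $\chi\in\mathcal D(\B_{4\delta},[0,1])$ with $\chi=1$ on $\B_{2\delta}$, and put
\[
f_i:=\frac{\phi_{i*}(\chi F)}{\phi_{i*}\chi+1/i}.
\]
These fields are smooth, compactly supported and uniformly bounded. For $x\in\B_{2\delta}$, the value $\phi_i^*f_i(x)$ is, up to a factor $1+O(1/i)$, a convex combination of values $\sigma^*F(x)$, where $\sigma\in\Gamma_i$ and $\sigma(x)\in\B_{4\delta}$. These $\sigma$ are uniformly $C^1$-close to elements of $G$. Hence $\phi_i^*f_i\to F$ uniformly on $\B_{2\delta}$. Along a subsequence, $\phi_i^*f_i$ converges weakly$^*$ on every ball to some $F_\infty\in L_\infty(\R^m)$, and $F_\infty=F$ on $\B_{2\delta}$.

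(ii) \emph{Smoothing.} The Christoffel symbols of $h_i$ tend to $0$. Thus, whenever $\|v_i\|_q$ is bounded for a non-integer $q$, there are a subsequence and a limit $v$ such that $\phi_i^*\nabla^jv_i\to\partial^jv$ locally uniformly for all $j\le q$.

Apply this to $T(t)f_i$. By Lemma~\ref{smooth}, the pull-backs subconverge on $\R^m\times(0,1]$ to a bounded solution of the Euclidean heat equation. Since $[T(t)f_i]_1\le Ct^{-1/2}$, an integration by parts gives
\[
\Big|\int\langle\phi_i^*(T(t)f_i-f_i),\psi\rangle\,dv_{h_i}\Big|\le C_\psi\sqrt t
\]
for every test field $\psi$. So the limit is the Euclidean heat evolution $e^{t\Delta}F_\infty$. For fixed $t\le1$ and $\lambda\ge1$ put
\[
u_i:=\lambda(\lambda+(-\Delta)^l)^{-1}T(t)f_i\in\F^r .
\]
By Lemma~\ref{scale}, $\|u_i\|_r$ is bounded. The pull-backs subconverge in $C^1_{loc}$ to the unique bounded solution $U$ of $(\lambda+(-\Delta)^l)U=\lambda e^{t\Delta}F_\infty$ on $\R^m$. Given $\varepsilon>0$, choose first $t$ small and then $\lambda$ large. We obtain, for large $i$,
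\begin{equation}\label{test}
\|\phi_i^*u_i-F\|_{1,\B_\delta}<\varepsilon,\qquad\|u_i\|_r+\|\mathsf Bu_i\|_{r-2}\le C,
\end{equation}
where we have used \eqref{Bbound}.

(iii) \emph{Recovering the curvature.} Express all tensors in the frame $(e_a)$ obtained from the coordinate frame by the Gram--Schmidt process. This frame is as regular as $h_i$ and converges in $C^1_{loc}$ to the standard frame. We use Lemma~\ref{div} with $U=\phi_i^*u_i$ and $\Omega=\Rm(e_a,e_b)$, so that $\Omega\cdot U=(\mathsf Bu_i)(e_a,e_b)$. With $q=k$ it gives (b), for a suitable member of the tuple $u_i$.

Suppose that the $h_i$ are bounded in $BC^{q'}(\B_{\delta'})$ for some non-integer $q'\ge\frac32$ and some $\delta'\le\delta$. Put $q:=\min(q',r-2)>k$. By \eqref{test}, $U$ and $\Omega\cdot U$ are bounded in $BC^q(\B_{\delta'})$. Lemma~\ref{div} then bounds $\Rm$ in $BC^{q-k}(\B_{\delta'/4})$. Lemma~\ref{harm} in turn bounds $h_i$ on $\B_{\delta'/8}$ in the norm of order
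\[
q-k+2\ge\min(q'+1,r-1).
\]
Starting from $q'=\frac32$, we reach $q=r-2$ after a number of steps depending only on $r$. The radii are thus known in advance, and $\varepsilon$ can be chosen to suit all of them. So $\Rm$ is bounded in $BC^{r-2-k}$ on a fixed ball of the chart. Since short curves near $p_i$ lift to this ball, (a) follows.
\end{proof}

\section{\bf Necessity of the Curvature Bounds}

\subsection{\bf The Converse Theorem}

\begin{theorem}\label{conv}
Let $(\M,g)$ be complete and satisfy {\rm(H)}, for instance let it have property $\mathsf R(\F,s,l)$.
\begin{itemize}
\item[(a)] If $s+2l>3$, then $\Rm\in BC^{s+2l-3}$.
\item[(b)] If $\M$ is non-collapsed, then $\Rm\in\F^{s+2l-2}$ and the injectivity radius is positive.
\end{itemize}
\end{theorem}
\begin{proof}
Let $k$ and $n$ be as in Proposition~\ref{local}. In steps (i)--(iv) we show that $\Rm$ is bounded. Suppose that it is not.

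(i) \emph{Blow-up.} We use the familiar point selection argument. Choose $x_i$ with $|\Rm(x_i)|\to\infty$, and let $p_i$ maximize $(1-d(\cdot,x_i))^2|\Rm|$ on $\bar B(x_i,1)$. Then there are $\rho_i\to0$ and $A_i\to\infty$ such that, in $g_i=\rho_i^{-2}g$,
\[
|\Rm(p_i)|=1/(4n),\qquad|\Rm|\le1/n\ \text{ on }B(p_i,A_i).
\]
We work in these metrics, with constants independent of $i$. Let $u_i$ be given by Proposition~\ref{local}(b). After passing to a subsequence, all $u_i$ are sections of the same bundle $V$. The fields $b_i:=\mathsf Bu_i$ satisfy
\[
\|b_i\|_{r-2}\le C,\qquad\|b_i\|_{k,B(p_i,1)}\ge1/(4n^2).
\]
Since $r-2>k$, Taylor's formula along geodesics shows that $|b_i|\ge c>0$ on a ball of fixed radius contained in $B(p_i,3)$.

(ii) \emph{Cut-off functions.} Fix $A$ with $2e^m/\cosh A\le\frac13$. Take $\chi_i^0\in\mathcal D(B(p_i,A+4),[0,1])$ equal to $1$ on $B(p_i,A+3)$, and put $v_i:=T(1)\chi_i^0$. By Lemma~\ref{smooth}, $|v_i|\le1$ and $\|v_i\|_{s+2}\le C$. By Lemma~\ref{bar}, $v_i\ge\frac23$ on $B(p_i,3)$, and $v_i\le\frac13$ where $2A+4\le d(\cdot,p_i)\le2A+6$.

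Let $\Theta:\R\to[0,1]$ be smooth, equal to $0$ below $\frac13$ and to $1$ above $\frac23$. Define $\chi_i:=\Theta(v_i)$ on $B_i:=B(p_i,2A+5)$ and $\chi_i:=0$ elsewhere. Then $\chi_i$ is bounded in $\F^{s+2}$, and $\chi_i=1$ on $B(p_i,3)$. By (i) and the Bishop--Gromov inequality,
\[
\int\chi_i^2|b_i|^2\ge c\vol B_i .
\]

(iii) \emph{A field of negative energy.} Put $\zeta_i:=\lambda(\lambda-\Delta)^{-1}b_i$. Like $b_i$, it is skew in its first two indices. By \eqref{approx} we can fix $\lambda$ so large that
\begin{equation}\label{pair}
\re\int\chi_i^2\langle b_i,\zeta_i\rangle\ge c\vol B_i ,
\end{equation}
with a new $c>0$. The fields $f_i:=\chi_i(g_i\otimes u_i-\zeta_i)$ are supported in $B_i$ and bounded in $\F^{s+2}$. Since $|f_i|\ge\chi_i|\zeta_i|$, \eqref{pair} also gives $\int|f_i|^2\ge c\vol B_i$. Moreover,
\[
\langle\mathsf Qf_i,f_i\rangle=2\re\langle\mathsf B\tr f_i,f_i\rangle=-2m\chi_i^2\re\langle b_i,\zeta_i\rangle .
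\]
We can therefore fix $\mu>0$, independent of $i$, such that
\begin{equation}\label{neg}
\int|\nabla f_i|^2+\mu\langle\mathsf Qf_i,f_i\rangle\le-\int|f_i|^2 .
\end{equation}

(iv) \emph{The contradiction.} Let $L:=-\Delta+\mu\mathsf Q$ and $w_i(t):=e^{-tL}f_i$. For large $i$, \eqref{growth} gives $|w_i(t)|\le Ce^{t/2}$. Choose a smooth domain $\Omega_i$ with $B(p_i,A_i/2)\subset\Omega_i\subset B(p_i,A_i)$. Let $\tilde w_i$ solve $\partial_t\tilde w_i+L\tilde w_i=0$ in $\Omega_i$, with Dirichlet boundary condition and initial value $f_i$.

On $\Omega_i$ we have $|\mu\mathsf Q|\le\Lambda$ with $\Lambda$ independent of $i$, so $|\tilde w_i(t)|\le Ce^{\Lambda t}$ by the maximum principle. Apply Lemma~\ref{bar} to $w_i-\tilde w_i$ on balls of radius $A_i/4$. It shows that $\sup_{B_i}|w_i(t)-\tilde w_i(t)|\to0$ for each fixed $t$.

The Dirichlet realization of $L$ is self-adjoint. By \eqref{neg} and Jensen's inequality for its spectral measure,
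\[
ce^t\vol B_i\le e^t\int|f_i|^2\le\int\langle\tilde w_i(t),f_i\rangle\le C\big(e^{t/2}+o(1)\big)\vol B_i .
\]
Letting $i\to\infty$ gives $ce^t\le Ce^{t/2}$ for all $t>0$, which is absurd. Hence $\Rm$ is bounded.

(v) For one sufficiently small $\rho$, Proposition~\ref{local}(a) now applies at every point. Thus $\Rm\in BC^{r-2-k}$. This proves (a). In case (b), bounded curvature and the lower volume bound imply a positive injectivity radius \cite{CGT}.

(vi) It remains to show $\Rm\in bc^{r-2}$ in case (b) when $\F=bc$. The charts of Section~2.3, with metrics bounded in $BC^r$, can now be taken injective. Divide them into finitely many classes of mutually disjoint charts, and sum the fields $\pi\partial_a$ over each class. This gives finitely many real vector fields $X_j\in BC^r\subset bc^s$ such that $H:=\sum_jX_j\otimes X_j$ is uniformly positive definite.

By \eqref{approx}, this property survives if we replace $X_j$ by $\lambda(\lambda+(-\Delta)^l)^{-1}X_j$ with $\lambda$ large. We may thus assume $X_j\in bc^r$. Then $\Rm(\cdot,\cdot)\circ H=\sum_j\mathsf BX_j\otimes X_j$ and $H^{-1}$ both belong to $bc^{r-2}$. Hence so does $\Rm$.
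\end{proof}

An operator in $\mathcal H(bc^{s+2j},bc^s)$ satisfies \eqref{res} with $\vartheta=\pi/2$ and $l=j$. Theorems~\ref{main}, \ref{mr} and \ref{conv} therefore give the following two characterizations.

\begin{theorem}\label{char}
For a complete Riemannian manifold the following are equivalent.
\begin{itemize}
\item[(a)] $\nabla^j\Rm$ is bounded for every $j\in\N_0$.
\item[(b)] Property $\mathsf R(\F,s,l)$ holds for all $\F$, $s$ and $l$.
\item[(c)] For all $s$, $l$ and $\gamma$, every normally elliptic operator of order $2l$ with coefficients in $bc^s$, on any tensor bundle, belongs to $\mathcal M_\gamma(bc^{s+2l},bc^s)$.
\item[(d)] For an unbounded set of non-integers $s>0$, all the operators $-\Delta$ and $-\Delta+\mu\mathsf Q$, $\mu>0$, belong to $\mathcal H(bc^{s+2},bc^s)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{char2}
Let $\M$ be complete and non-collapsed, and fix $\F$, $s$ and $l$. Then $\mathsf R(\F,s,l)$ holds if and only if $\Rm\in\F^{s+2l-2}$. Likewise, all normally elliptic operators of order at most $2l$ with coefficients in $bc^s$, on all tensor bundles, have continuous maximal regularity on $bc^s$ if and only if $\Rm\in bc^{s+2l-2}$.
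\end{theorem}

In particular, the first exponent in \eqref{summary} cannot be lowered.

\subsection{\bf A Collapsed Example}
We now show that the second exponent cannot be raised.

\begin{prop}\label{ex}
For all $s$ and $l$ there is a complete $4$-manifold which has property $\mathsf R(\F,s,l)$ for both choices of $\F$, but for which $\Rm\notin BC^q$ whenever $q\ge0$ and $q>s+2l-3$. In particular, its curvature is unbounded if $l=1$ and $s<1$.
\end{prop}
\begin{proof}
(i) Let $\M$ be the quotient of $\R^2\times\R\times\R$ by $(x,y,z)\mapsto(e^{i\theta}x,y+1,z)$, where $\theta/\pi$ is irrational. The metric
\[
g_0=|dx|^2+e^{-2z}dy^2+dz^2
\]
is complete and locally symmetric, so Theorem~\ref{main} applies to it. Choose a radial $0\ne\eta\in\mathcal D(\B_1)$ on $\R^2$, and $\chi\in\mathcal D((-1,1))$ equal to $1$ near $0$. With $\varepsilon_j:=e^{-3j}$ define
\[
w:=\sum_{j\ge1}j^{-1}\varepsilon_j^{r-1}\eta(x/\varepsilon_j)\chi(z-3j),\qquad g:=e^{2w}|dx|^2+e^{-2z}dy^2+dz^2 .
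\]
Near $z=3j$ the metric $g$ is locally a product, and $\mathrm{Scal}_g+2=-2e^{-2w}\Delta_xw$. This function has size comparable to $j^{-1}\varepsilon_j^{r-3}$ and vanishes for $|x|\ge\varepsilon_j$. If $\Rm\in BC^q$, then Taylor's formula along radial geodesics bounds it by $C\varepsilon_j^q$. Hence $q\le r-3$.

(ii) Identify the tensors of $g$ and $g_0$ by $e^{-w}\partial_{x_a}\leftrightarrow\partial_{x_a}$. Norms and spaces now refer to $g_0$, whose connection is $\nabla^0$. Let $J$ be the $\nabla^0$-parallel generator of rotations of the $x$-plane. Computing in orthonormal frames, we find
\[
\nabla u=S\nabla^0u+\Xi u+\psi\otimes J\cdot u,\qquad\psi=e^{-w}{*}d_xw .
\]
Here $S=\operatorname{diag}(e^{-w},e^{-w},1,1)$ acts on the index of differentiation, and $\Xi$ is linear in $\partial_zw\,dz$ with parallel coefficients. Both $S$ and $\Xi$ belong to $bc^{r-1}$. The form $\psi$ is a sum of terms $\psi_j$ with mutually separated supports, and
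\[
[\psi_j]_q\le C_qj^{-1}\varepsilon_j^{r-2-q},\qquad q\ge0 .
\]
So $\psi\in bc^{r-2}$. We claim that $u\mapsto\psi\otimes J\cdot u$ is nevertheless bounded on $\F^{r-1}$.

Through each point of $\operatorname{supp}\psi_j$ there is a loop of length $O(\varepsilon_j)$ with holonomy $e^{\theta J}+O(\varepsilon_j)$. Hence $|(e^{\theta J}-\id)u|\le C\varepsilon_j\|u\|_1$ there. The eigenvalues of $J$ on $V$ lie in $i\mathbb Z$, and $\theta/\pi$ is irrational. It follows that
\[
|J\cdot u|\le C_V\,\varepsilon_j\|u\|_1\quad\text{on }\operatorname{supp}\psi_j .
\]
Write $r-1=d+\beta$ with $d\in\N$ and $0<\beta<1$, and expand $(\nabla^0)^d(\psi_j\otimes J\cdot u)$ by the product rule. All terms except $Z:=(\nabla^0)^d\psi_j\otimes J\cdot u$ are controlled by $\|\psi_j\|_{r-2}\|u\|_{r-1}$. For the remaining term,
\[
[Z]_0\le Cj^{-1}\varepsilon_j^\beta\|u\|_1,\qquad[Z]_1\le Cj^{-1}\varepsilon_j^{\beta-1}\|u\|_1,
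\]
so $\|Z\|_\beta\le Cj^{-1}\|u\|_1$. Thus $\|\psi_j\otimes J\cdot u\|_{r-1}\le Cj^{-1}\|u\|_{r-1}$. Since the supports are separated, the series over $j$ converges in $\F^{r-1}$. This proves the claim.

(iii) We have shown that $\nabla-S\nabla^0$ is bounded on $\F^q$ for all positive $q\in\{r-1,r-2,\dots\}$. By induction, $g$ and $g_0$ define the same spaces $\F^q$ for all positive $q\in\{r,r-1,\dots\}$. Also by induction, $\nabla^j-S^{\otimes j}(\nabla^0)^j$ maps $\F^{q+j-1}$ boundedly into $\F^q$ for such $q$, whenever $q+j\le r$.

So an elliptic operator of order $2j\le2l$ for $g$, with coefficients in $\F^s$, is the sum of an operator of the same kind for $g_0$ and an element of $\L(\F^{s+2j-1},\F^s)$. Theorem~\ref{main} for $g_0$, \eqref{interp} and a Neumann series give \eqref{res}.
\end{proof}

\section{\bf Appendix}

In the first lemma all norms are Euclidean.

\begin{lem}\label{div}
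Let $G$ be a closed group of motions of $\R^m$, let $K=G\cap O(m)$, and assume $[\mathfrak k,\mathfrak g]=0$. Let $k=1$, or let $k=0$ and $G$ be finite. There is a finite tuple $F$ of smooth, real, $G$-invariant tensor fields on a $G$-invariant neighborhood of $0$ with the following property.

For every small $\delta>0$ there is $\varepsilon>0$ such that
\[
\|\Omega\|_{q-k,\B_{\delta/4}}\le C\|\Omega\cdot U\|_{q,\B_\delta}
\]
for all $q\ge k$, all continuous $\Omega:\B_\delta\to\mathfrak{so}(m)$, and all real $U$ with $\|U-F\|_{1,\B_\delta}\le\varepsilon$. Here $C$ depends only on $G$, $\delta$, $q$ and a bound for $\|U\|_{q,\B_\delta}$.
\end{lem}
\begin{proof}
(i) Every closed subgroup of $O(m)$ is the stabilizer of a vector in a finite-dimensional representation, and every irreducible representation of $O(m)$ occurs in a tensor power of $\R^m$ \cite[Section~III.4]{BtD}. So $K$ is the stabilizer of a finite tuple $v$ of real tensors.

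The orbit $G\cdot0$ is a closed submanifold with a $G$-invariant tubular neighborhood. Let $\Pi$ be the nearest point projection. Define $F=(F_0,F_1)$ by
\[
F_0(x):=\sigma_*v\ \text{ if }\Pi(x)=\sigma(0),\ \sigma\in G,\qquad F_1(x):=x-\Pi(x).
\]
Then $F_0(0)=v$ and $F_1(0)=0$. The derivative $dF_1(0)$ is the orthogonal projection onto the normal space $N$ of the orbit.

(ii) Let $\mathcal T:=\mathfrak{so}(m)\cdot v$. The map $(A,\xi)\mapsto e^A(v+\xi)$ on $\mathfrak k^\perp\times\mathcal T^\perp$ is a local diffeomorphism at $(0,0)$. For small $\delta$ and $\varepsilon$ we can thus write $U_0=e^A(v+\xi)$, where $A$ and $\xi$ are smooth functions of $U_0$. Replace $U$ by $e^{-A}U$ and $\Omega$ by $e^{-A}\Omega e^A$. This changes the norms by controlled factors. Applied to $F$, the same operation changes neither $F_1(0)$ nor $dF_1(0)$. We may therefore assume $U_0=v+\xi$ with $\xi\in\mathcal T^\perp$ small.

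Split $\Omega=\Omega'+\Omega''$ with $\Omega'\in\mathfrak k^\perp$ and $\Omega''\in\mathfrak k$. Since $\mathcal T^\perp$ is $K$-invariant, $\Omega''\cdot U_0=\Omega''\cdot\xi\in\mathcal T^\perp$. Hence $\Omega\cdot U_0$ and $\Omega'\cdot U_0$ have the same projection onto $\mathcal T$. For small $\xi$, this projection is an invertible linear function of $\Omega'$. It follows that
\[
\|\Omega'\|_{q,\B_\delta}+\|\Omega''U_1\|_{q,\B_\delta}\le C\|\Omega\cdot U\|_{q,\B_\delta}.
\]
If $G$ is finite, then $\Omega''=0$ and we are done. Let $k=1$ from now on.

(iii) The algebra $\mathfrak k$ is abelian. So $\R^m$ is the orthogonal sum of the subspace annihilated by $\mathfrak k$ and of planes $W_j$ on which $A\in\mathfrak k$ acts as $\ell_j(A)$ times a quarter turn. The linear forms $\ell_j$ span $\mathfrak k^*$. Since $[\mathfrak k,\mathfrak g]=0$, the tangent space $\{Y(0):Y\in\mathfrak g\}$ of the orbit is annihilated by $\mathfrak k$. Thus $W_j\subset N$.

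Fix $j$, and choose orthonormal coordinates with $e_1\in W_j$. Put $\varphi:=\ell_j(\Omega'')$ and $z:=\langle U_1,e_1\rangle$. By (ii), $\|\varphi z\|_{q,\B_\delta}\le C\|\Omega\cdot U\|_{q,\B_\delta}$. For small $\delta$ and $\varepsilon$ we have $|dz-dx_1|\le\frac1{10}$ on $\B_\delta$ and $|z(0)|\le\delta/10$. Then $y=(z,x_2,\dots,x_m)$ is a change of coordinates, bounded in $BC^q$ together with its inverse. Its image contains $\B_{\delta/2}$, and it maps $\B_{\delta/4}$ into $\B_{\delta/2}$. As $\varphi$ is continuous, $\varphi y_1$ vanishes on $\{y_1=0\}$, and Hadamard's formula gives
\[
\varphi(y)=\int_0^1\partial_1(\varphi y_1)(ty_1,y_2,\dots,y_m)\,dt,\qquad y\in\B_{\delta/2}.
\]
Hence $\|\varphi\|_{q-1,\B_{\delta/4}}\le C\|\varphi z\|_{q,\B_\delta}$. Since the $\ell_j$ span $\mathfrak k^*$, this bounds $\Omega''$.
\end{proof}

\begin{lem}\label{bar}
Suppose $\mathrm{Ric}\ge-(m-1)$ on $B(p,A)$. Let the tensor field $w$ be continuous on $\bar B(p,A)\times[0,t]$, with $w(\cdot,0)=0$. Suppose that it solves $\partial_tw=\Delta w+\mathcal Pw$ in the interior, where $\mathcal P$ is a smooth bundle map with $|\mathcal P|\le\Lambda$. Then
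\[
|w(p,t)|\le\frac{e^{(\Lambda+m)t}}{\cosh A}\sup|w| .
\]
\end{lem}
\begin{proof}
By Kato's inequality, $|w|$ is a weak subsolution of $\partial_t-\Delta-\Lambda$. By the Laplacian comparison theorem, $\Delta\cosh d\le m\cosh d$ weakly, where $d=d(\cdot,p)$. So $e^{(\Lambda+m)t}\cosh d$ is a supersolution, and the maximum principle gives the claim.
\end{proof}

\end{document}
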